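# Pieri-type and factorization formulas for sums of $K$-$k$-Schur functions of arbitrary slope

Claude

*Autonomous unpublished manuscript*

**Abstract.** To a real affine weight $\nu$, called a slope, we attach a basis $\{g^\nu_\lambda\}$ of the $K$-homology of the affine Grassmannian and a suborder $\le_\nu$ of the strong Bruhat order. For $\nu=0$ these are the $K$-$k$-Schur functions and the strong order. We prove a cancellation-free Pieri-type formula and a $k$-rectangle factorization formula for the sums $\tilde g^\nu_\lambda=\sum_{\mu\le_\nu\lambda}g^\nu_\mu$. Both hold torus-equivariantly, and Takigiku's formulas are the non-equivariant case $\nu=0$. The factorization formula, a product formula for an arbitrary multiplier, and a sign rule for all structure constants are proved in every Lie type.

## 1. Introduction

Fix $k\ge1$ and put $I=\mathbb Z/(k+1)$. The *$K$-$k$-Schur functions* $g_\lambda$ [LSS, Mo] are indexed by the set $\mathcal P_k$ of $k$-bounded partitions and form a basis of $\Lambda^{(k)}=\mathbb Z[h_1,\dots,h_k]$. They represent the boundary ideal sheaves of the Schubert varieties in the affine Grassmannian of $SL_{k+1}$. Their sums $\tilde g_\lambda=\sum_{\mu\le\lambda}g_\mu$ for the strong order represent the structure sheaves. With $\tilde h_r=h_0+\dots+h_r$ and $R_t=(t^{k+1-t})$, Takigiku [Tak] proved
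$$\tilde g_\lambda\tilde h_r=\sum_\mu g_\mu,\qquad\qquad \tilde g_{R_t\cup\lambda}=\tilde g_{R_t}\tilde g_\lambda, \tag{1.1}$$
where $\mu$ runs over the order ideal generated by the weak strips of size $r$ over $\lambda$. In this paper we extend both formulas to a family of sums depending on $k+1$ real parameters.

Much is now known about the two bases in (1.1). The factorization holds equivariantly in all Lie types [Ka, ISY]. Brahma [Bra] gave equivariant Pieri rules in each of the two bases in type $A$, and binomial formulas for their non-equivariant coefficients. Equivariant Pieri rules in quantum $K$-theory were obtained in [NNS, FGLX]. The structure constants of the structure sheaves alternate in sign [BCMP]. Finally, let $\sigma$ be the ring automorphism of $\Lambda^{(k)}$ with $\sigma(h_r)=\tilde h_r$. Then $\sigma^{-1}(\tilde g_\lambda)$ is a closed $k$-Schur Katalan function [IIN].

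There are two reasons to look beyond these bases.

* *The passage from $g_\lambda$ to $\tilde g_\lambda$ is the first of infinitely many steps.* The Chevalley formula [LS] goes from $g_\lambda$ to $\sigma(g_\lambda)$ by summing over Lakshmibai–Seshadri paths. This amounts to one summation over order ideals for each rational number in $[0,1)$. The formulas (1.1) concern the number $0$.
* *The factorization of $g_{R_t\cup\lambda}$ leaves both bases.* The function $g_{R_t}$ divides $g_{R_t\cup\lambda}$, but the quotient is in general neither $g_\lambda$ nor $\tilde g_\lambda$ [T1].

A *slope* is a vector $\nu=\sum_i\nu_i\Lambda_i\in\mathbb R^I$, and its *level* is $\sum_i\nu_i$. The generator $s_i$ of the affine symmetric group negates $\nu_i$ and adds $\nu_i$ to $\nu_{i-1}$ and to $\nu_{i+1}$. We call $\nu$ *admissible* if $-1<\nu_j\le0$ for all $j\ne0$. The level is unrestricted.

Let $w_\lambda=s_{i_l}\cdots s_{i_1}$ be a reduced word for the affine permutation of $\lambda$, and put
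$$n_j=(s_{i_{j-1}}\cdots s_{i_1}\nu)_{i_j}. \tag{1.2}$$
Let $\partial_1,\dots,\partial_l$ be the boundary divisors of the corresponding Bott–Samelson variety. We write $g^\nu_\lambda\in\Lambda^{(k)}$ for the direct image in $K$-homology of the line bundle $\mathcal O(\sum_j(\lceil n_j\rceil-1)\partial_j)$. Section 4 gives an algebraic definition.

A strong cover $u\lessdot us_\beta$ is *$\nu$-integral* if $\langle\nu,\beta^\vee\rangle\in\mathbb Z$. These covers generate an order $\le_\nu$, which we restrict to $\mathcal P_k$.

**Definition 1.1.** For admissible $\nu$ and $\lambda\in\mathcal P_k$, put $\displaystyle\tilde g^\nu_\lambda=\sum_{\mu\le_\nu\lambda}g^\nu_\mu$.

Thus $g^0_\lambda=g_\lambda$ and $\tilde g^0_\lambda=\tilde g_\lambda$. On the line $\nu=c\Lambda_0$ these functions have an elementary description. The function $c\mapsto g^{c\Lambda_0}_\lambda$ is a left-continuous step function, and its right limit is $\tilde g^{c\Lambda_0}_\lambda$. If $c=a/b$ in lowest terms, a cover of $(k+1)$-cores is integral when $b$ divides its number of ribbons, that number being $\langle\Lambda_0,\beta^\vee\rangle$ [LLMS]. For $c>0$ our functions are therefore iterated sums of $K$-$k$-Schur functions, and Takigiku's sum is the first iterate.

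### 1.1. Main results

For $A\subsetneq I$ let $d_A$ be the cyclically decreasing element with support $A$. As usual, $d_A\lambda/\lambda$ is a *weak strip* of size $|A|$ if $d_Aw_\lambda$ is affine Grassmannian of length $|\lambda|+|A|$.

Given $\xi\in\mathbb R^I$, cut the cyclic sequence $(\xi_0,\dots,\xi_k)$ after each index not in $A$. For $i\notin A$, let $m_i(A,\xi)$ be the ceiling of the sum of the piece ending at $i$. Put
$$E(A,\xi)=\sum_{i\notin A}m_i(A,\xi).$$
We use $\binom aj=a(a-1)\cdots(a-j+1)/j!$ for every integer $a$.

**Theorem 1.2.** *Let $\nu$ be admissible, $\lambda\in\mathcal P_k$, $1\le r\le k$ and $p\in\mathbb Z$. Then*
$$\tilde g^\nu_\lambda\,\sigma^p(\tilde h_r)=\sum_\mu\binom{p-E(A_\mu,w_\lambda\nu)+r-|A_\mu|}{r-|A_\mu|}\,g^\nu_\mu .$$
*Here $\mu$ runs over the partitions such that $\mu\le_\nu d_A\lambda$ for some weak strip $d_A\lambda/\lambda$ of size at most $r$. For each such $\mu$ there is a smallest such set $A$, and it is denoted by $A_\mu$.*

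For $\nu=0$ and $p=0$ every coefficient is $1$. A weak strip of size at most $r$ lies below one of size $r$ [Tak, §5], so this case is the first formula in (1.1).

The next theorem expands the product in a single basis. Put $E^\pm_A=E(A,w_\lambda(\nu\pm\varepsilon\Lambda_0))$ for small $\varepsilon>0$.

**Theorem 1.3.** *Under the same hypotheses,*
$$\tilde g^\nu_\lambda\,\sigma^p(\tilde h_r)=\sum_A\binom{p-E^+_A+r-|A|}{r-|A|}\,\tilde g^\nu_{d_A\lambda},$$
*summed over the weak strips $d_A\lambda/\lambda$ of size at most $r$. The same identity holds with $g^\nu$ and $E^-_A$ in place of $\tilde g^\nu$ and $E^+_A$.*

At $\nu=0$ these are Takigiku's inclusion–exclusion formula and the rule of [LSS, Mo], with like terms collected; compare [Bra]. Each rule determines its basis, and adding $\Lambda_0$ to $\nu$ adds $1$ to $E^\pm_A$. Hence $g^{\nu+\Lambda_0}_\lambda=\sigma(g^\nu_\lambda)$, and likewise for $\tilde g$. In particular, the closed $k$-Schur Katalan functions are the sums of slope $-\Lambda_0$.

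A $k$-rectangle factors out at every slope, and doing so rotates one coordinate of the slope modulo $1$.

**Theorem 1.4.** *Let $\nu$ be admissible of level $c$, let $1\le t\le k$, and put $p=\lfloor c-\nu_t\rfloor$. Let $\nu'$ be the admissible slope of level $c$ with $\nu'_t=\nu_t-c+p$ and $\nu'_j=\nu_j$ for $j\ne0,t$. Then, for every $\lambda\in\mathcal P_k$,*
$$\tilde g^\nu_{R_t\cup\lambda}=\sigma^p(\tilde g_{R_t})\,\tilde g^{\nu'}_\lambda .$$
*In particular, if $b\ge1$ and $bc\in\mathbb Z$, then $\tilde g^\nu_{R_t^b\cup\lambda}=\tilde g^\nu_{R_t^b}\,\tilde g^\nu_\lambda$, where $R_t^b$ is the union of $b$ copies of $R_t$.*

The case $\nu=0$ is the second formula in (1.1). The case $\nu=-\varepsilon\Lambda_0$ identifies $g_{R_t\cup\lambda}/g_{R_t}$ as a member of our family, so Theorem 1.3 gives a Pieri rule for these quotients. Iterating that case gives the formula $g_{R_t^b}=g_{R_t}\tilde g_{R_t}^{\,b-1}$ of [T1].

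The expansion in Theorem 1.2 extends to an arbitrary multiplier (Theorem 5.1), and we determine its signs. Let $\kappa\sqcup\lambda$ be the least element, in the strong order, that lies above $\kappa$ in the strong order and above $\lambda$ in the left weak order.

**Theorem 1.5.** *Let $\nu$ be admissible of level $c$. The coefficient of $g^\nu_\kappa$ in $\tilde g^\nu_\lambda\,g^{c\Lambda_0}_\mu$ is zero or has sign $(-1)^{|\lambda|+|\mu|-|\kappa\sqcup\lambda|}$. For every real $c$, the structure constants of each of the bases $\{g^{c\Lambda_0}_\lambda\}$ and $\{\tilde g^{c\Lambda_0}_\lambda\}$ alternate in sign with the degree.*

**Example 1.6.** Let $k=2$ and $\nu=\frac12\Lambda_0$. The ideals of $\le_\nu$ generated by $22$ and $221$ are $\{22,21,2\}$ and $\{221,211\}$, and $w_{22}\nu=(-1,\frac32,0)$. Theorem 1.2 gives
$$\tilde g^\nu_{22}\,(\tilde h_1+p)=g^\nu_{221}+g^\nu_{211}+p\,(g^\nu_{22}+g^\nu_{21}+g^\nu_2).$$
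This agrees with the values supplied by Theorem 1.4:
$$\tilde g^\nu_{22}=\tilde h_2(\tilde h_2+\tilde h_1+1),\qquad g^\nu_{221}=\tilde h_2^2(\tilde h_1+1),\qquad g^\nu_{211}=\tilde h_2(\tilde h_1^2+\tilde h_1-\tilde h_2).$$

We prove Theorem 1.2 equivariantly (Theorem 5.3), Theorem 1.4 equivariantly in all Lie types (Theorem 6.1), and Theorem 1.5 non-equivariantly in all Lie types. We obtain closed formulas for the coefficients only for the Pieri classes of type $A$.

Several ideas come from earlier work.

* Slopes, wall-crossing and the rigidity argument in Lemma 4.1 come from $K$-theoretic stable envelopes [Ok, SZZ].
* Our classes are affine analogues of the twisted motivic Chern classes of Koncki and Weber [KW] at Hirzebruch parameter zero.
* Neguț [Ne] proved a slope-dependent Pieri rule for Hilbert schemes.
* Chains of integral covers are Littelmann's $a$-chains [Li].
* The use of Kawamata–Viehweg vanishing to determine signs is due to Brion [Bri]. The case of the basis $\{\tilde g^0_\lambda\}$ in Theorem 1.5 is contained in [BCMP].

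Section 2 fixes notation. Section 3 treats the order $\le_\nu$, and Section 4 treats the operators that define $g^\nu_\lambda$. Sections 5, 6 and 7 prove the Pieri rule, the factorization formula and the sign rule.

## 2. Preliminaries

### 2.1. Affine Weyl groups and slopes

Let $G\supset B\supset T$ be a connected complex reductive group with a Borel subgroup and a maximal torus. We assume that the derived group is simple and simply connected. Let $P$ and $P^\vee$ be the character and cocharacter lattices, and let $W=P^\vee\rtimes W_{\rm fin}$ be the extended affine Weyl group.

The simple reflections $s_i$ are indexed by the affine Dynkin nodes $I\ni0$. We put $\alpha_0=-\theta$ and $\alpha_0^\vee=-\theta^\vee$, where $\theta$ is the highest root. The group $W$ acts on $P$ through $W_{\rm fin}$. Let $W^\circ$ be the set of minimal representatives of $W/W_{\rm fin}$. We write $w\le_Lz$ if $l(zw^{-1})+l(w)=l(z)$.

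A slope is an element of $\mathbb R^I$, that is, a real affine weight modulo $\delta$. Its level is its pairing with the canonical central element. A character $\eta\in P$ defines the integral slope $\eta_i=\langle\eta,\alpha_i^\vee\rangle$ of level zero, and this map is injective on the root lattice. We have $s_i\nu=\nu-\nu_i\alpha_i$, and elements of length zero permute the coordinates.

Admissibility and the order $\le_\nu$ on $W$ are defined as in Section 1, using affine coroots. If $u\le_\nu w$, then $u\nu-w\nu$ lies in the root lattice.

### 2.2. The nil-Hecke ring and $K$-homology

Let $\mathbb F$ be the fraction field of $R(T)=\mathbb Z[P]$. The twisted group ring $\mathbb F\rtimes W$ acts on $\mathbb F[P^\vee]$ by
$$(t_\gamma z)*(a\,t_{\gamma'})=z(a)\,t_{\gamma+z\gamma'}\qquad(z\in W_{\rm fin},\ a\in\mathbb F).$$
Its subring $\mathbb F[P^\vee]$ acts by multiplication.

Put $T_i=(1-e^{\alpha_i})^{-1}(s_i-1)$ and $D_i=T_i+1$. Both families satisfy the braid relations and so define elements $T_w$ and $D_w$. We use the following facts from [LSS, ISY].

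* $\mathbb K=\bigoplus_wR(T)T_w$ is a subring of $\mathbb F\rtimes W$.
* The Pontryagin ring is $K^T_*(\mathrm{Gr}_G)=\mathbb K*1=\mathbb K\cap\mathbb F[P^\vee]$.
* Its bases of ideal sheaves and of structure sheaves are $\{T_w*1\}$ and $\{D_w*1\}$, with $w\in W^\circ$.

### 2.3. Symmetric functions

Let $G=GL_n$ with $n=k+1$. Let $a_i$ and $\epsilon_i$ be the standard bases of $P$ and $P^\vee$, with indices modulo $n$, and put $q_i=e^{a_i}$. The element $\tau=t_{\epsilon_1}s_1\cdots s_k$ has length zero, and $\tau s_i\tau^{-1}=s_{i+1}$. Hence
$$t_{\epsilon_j}=s_{j+k}\cdots s_{j+2}s_{j+1}\tau. \tag{2.1}$$

Put $H(z)=\sum_{r\ge0}h_rz^r$ and $b_j=1-q_j^{-1}$. By [ISY], substituting $t_{\epsilon_j}\mapsto H(b_j)$ and then setting all $b_j=0$ defines a ring map $K_*^T(\mathrm{Gr}_G)\to\Lambda^{(k)}$ that sends $T_{w_\lambda}*1$ to $g_\lambda$. We call it the *specialization*. The elements $f$ and $\tau*f$ have the same specialization.

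## 3. Properties of the order $\le_\nu$

### 3.1. Lifting

Define a partial map on $W$ by
$$\psi_i^\nu(u)=\begin{cases}us_i&\text{if }us_i<u,\\ u&\text{if }us_i>u\text{ and }\nu_i\in\mathbb Z,\end{cases}$$
and leave it undefined otherwise. The next two statements are forms of results of Littelmann [Li] and Dehy [De].

**Lemma 3.1.** *Let $ws_i<w$. Then $u\le_\nu w$ if and only if $\psi_i^\nu(u)$ is defined and $\psi^\nu_i(u)\le_{s_i\nu}ws_i$.*

*Proof.* For a cover $x\lessdot x'$, the lifting property gives two facts.

(a) If $s_i$ is a right descent of $x'$ but not of $x$, then $x'=xs_i$.

(b) If $s_i$ is a right descent of both or of neither, then $xs_i\lessdot x's_i$. This cover is $s_i\nu$-integral exactly when $x\lessdot x'$ is $\nu$-integral.

Suppose $\nu_i\notin\mathbb Z$. By (a), the descent $s_i$ persists as one goes down a $\nu$-integral or $s_i\nu$-integral chain. So every element of an integral chain from $u$ up to $w$ has this descent. If $us_i<u$, no element of an integral chain from $us_i$ up to $ws_i$ has it. Now (b) gives both implications.

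Suppose $\nu_i\in\mathbb Z$. Then $\le_\nu$ and $\le_{s_i\nu}$ coincide. The maps $x\mapsto\min(x,xs_i)$ and $x\mapsto\max(x,xs_i)$ preserve this order. This is clear for covers of types (a) and (b), and any other integral cover extends to the integral chain $xs_i\lessdot x\lessdot x'\lessdot x's_i$. The first map gives the forward implication. The second map, with $u\le_\nu\max(u,us_i)$, gives the converse. ∎

**Corollary 3.2.** *If $u\le_\nu w$ and $u\le x\le w$, then $u\le_\nu x\le_\nu w$. Hence $\le_\nu$ on $W^\circ$ is generated by the integral covers in $W^\circ$.*

*Proof.* Use induction on $l(w)$. Choose $ws_i<w$, and put $u'=\min(u,us_i)$ and $x'=\min(x,xs_i)$. Induction gives $u'\le_{s_i\nu}x'\le_{s_i\nu}ws_i$. If $x'\ne x$, apply Lemma 3.1 to $x$ and to $w$.

If $x'=x$, induction also gives $u'\le_{s_i\nu}u\le_{s_i\nu}x$. Then $\nu_i\in\mathbb Z$, because either $u'\lessdot u$ is integral or $\psi_i^\nu(u)=u$. Therefore $u\le_\nu x\le_\nu ws_i\le_\nu w$. ∎

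### 3.2. Half-strong, half-weak joins

For a reduced word $w=\pi s_{i_l}\cdots s_{i_1}$ with $l(\pi)=0$, define recursively
$$\psi^\nu_w=\psi^{s_{i_1}\nu}_{ws_{i_1}}\circ\psi^\nu_{i_1},\qquad\psi^\nu_\pi(u)=u\pi^{-1}.$$
Lemma 3.1 gives
$$\psi^\nu_w(u)=e\iff u\le_\nu w. \tag{3.1}$$

The map $\psi_w^0$ is defined everywhere, and it extends $\psi_w^\nu$. By [Tak, §3.3], the set $\{z\mid u\le z,\ w\le_Lz\}$ has a least element in the strong order, namely
$$u\sqcup w=\psi^0_w(u)\,w.$$

**Lemma 3.3.**

1. *The element $\psi^\nu_w(u)$ is defined if and only if $u\le_\nu u\sqcup w$. It then equals $(u\sqcup w)w^{-1}$.*
2. *If $w\le_Lxw$ and $u\le_\nu xw$, then $\psi_w^\nu(u)$ is defined and $\psi^\nu_w(u)\le x$.*
3. *If $u,w\in W^\circ$, then $u\sqcup w\in W^\circ$.*

*Proof.* If $w\le_Lxw$, concatenating reduced words gives $\psi^\nu_{xw}=\psi_x^{w\nu}\circ\psi^\nu_w$. With (3.1), this proves (2) and the "if" part of (1). Conversely, suppose $y=\psi_w^\nu(u)$ is defined. Then $yw=u\sqcup w$ and $\psi^\nu_{yw}(u)=\psi^{w\nu}_y(y)=e$. This proves (1).

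For (3), write $u\sqcup w=yw$ and suppose that $yws_j<yw$ for some $j\ne0$. Since $us_j>u$, lifting gives $u\le yws_j$. Since $ws_j>w$, the exchange property deletes a letter of $y$, so $w\le_Lyws_j$. This contradicts minimality. ∎

## 4. Properties of the twisted Demazure operators

### 4.1. Definition

For $m\in\mathbb Z$ put
$$T_i^{[m]}=\frac{s_i-e^{m\alpha_i}}{1-e^{\alpha_i}}=\frac1{1-e^{\alpha_i}}\,s_i+\frac{e^{(m-1)\alpha_i}}{1-e^{-\alpha_i}}\ \in\ T_i+R(T),$$
where denominators stand on the left. Thus $T_i^{[0]}=T_i$ and $T_i^{[1]}=D_i$. Direct computation gives
$$T_i^{[m]}e^\eta=e^{s_i\eta}T_i^{[m+\eta_i]},\qquad T_i^{[m+1]}=T_i^{[m]}+e^{m\alpha_i},\qquad s_iT_i^{[m]}=e^{(1-m)\alpha_i}T_i^{[m]}. \tag{4.1}$$
The last relation says that $T_i^{[1-m]}T_i^{[m]}=0$.

For a reduced word $w=\pi s_{i_l}\cdots s_{i_1}$ and $n_j$ as in (1.2), put
$$T^\nu_w=\pi\,T_{i_l}^{[\lceil n_l\rceil]}\cdots T_{i_1}^{[\lceil n_1\rceil]},\qquad D^\nu_w=\pi\,T_{i_l}^{[\lfloor n_l\rfloor+1]}\cdots T_{i_1}^{[\lfloor n_1\rfloor+1]}.$$
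For any choice of words, $\{T_w^\nu\}$ is unitriangular with respect to $\{T_w\}$, so it is an $R(T)$-basis of $\mathbb K$. By (4.1), $T_w^\nu e^\eta=e^{w\eta}T_w^{\nu+\eta}$.

Each $n_j$ is a nonzero combination of the $\nu_i$ with nonnegative coefficients. So $T^\nu_w$ does not change when the coordinates of $\nu$ are slightly decreased. It becomes $D_w^\nu$ when they are all slightly increased. If $w\in W^\circ$, every $n_j$ involves $\nu_0$, so for small $\varepsilon>0$
$$D_w^\nu=D_w^{\nu+\varepsilon\Lambda_0}=T_w^{\nu+\varepsilon\Lambda_0},\qquad T^\nu_w=T_w^{\nu-\varepsilon\Lambda_0}=D_w^{\nu-\varepsilon\Lambda_0}. \tag{4.2}$$

**Lemma 4.1.** *The elements $T_w^\nu$ and $D^\nu_w$ do not depend on the reduced word.*

*Proof.* It suffices to treat $T^\nu_w$ for $w$ in a finite dihedral group $W'=\langle s_i,s_j\rangle$. Only $\nu_i$ and $\nu_j$ matter, so we may take $\nu\in\mathbb R\alpha_i+\mathbb R\alpha_j$. After decreasing $\nu_i$ and $\nu_j$ slightly, we may assume that $v\nu-w\nu\notin P$ for all $v\ne w$ in $W'$.

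Regard coefficients as functions on $P^\vee\otimes\mathbb R$, and allow real exponents. Call a function *bounded* if it is bounded at infinity along every ray on which no root vanishes. Bounded functions form a $W'$-stable ring, which contains $e^{a\alpha}/(1-e^\alpha)$ for every root $\alpha$ and $0\le a\le1$.

By (4.1), $e^{w\nu}T_w^\nu e^{-\nu}$ is a product of factors $(1-e^\alpha)^{-1}(s_\alpha-e^{a\alpha})$ with $\alpha$ simple and $0\le a<1$. Write it as $\sum_xM_{wx}F_x^{-1}x$. Here $F_x=\prod(1-e^\beta)$, the product being over the positive roots $\beta$ of $W'$ with $x^{-1}\beta<0$. Multiplying on the left by one more factor, with $s=s_\alpha$, replaces $M_{wx}$ by
$$\frac{F_x}{(1-e^\alpha)\,s(F_{sx})}\,s(M_{w,sx})-\frac{e^{a\alpha}}{1-e^\alpha}M_{wx}.$$
The first fraction is $1$ if $sx<x$, and $(1-e^\alpha)^{-1}(1-e^{-\alpha})^{-1}$ otherwise. Hence $M$ is unitriangular with bounded entries, and so is $M^{-1}$.

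A second choice of words gives a matrix $M'$ and elements $\sum_vf_{wv}T^\nu_v$, with $f_{wv}\in R(T)$ and $f_{ww}=1$. The entries $e^{w\nu-v\nu}f_{wv}$ of $M'M^{-1}$ are bounded. A bounded finite sum of exponentials is constant. By the choice of $\nu$, it follows that $f_{wv}=0$ for $v\ne w$. ∎

For admissible $\nu$ and $w\in W^\circ$ define
$$\mathbf g^\nu_w=T_w^\nu*1,\qquad\tilde{\mathbf g}^\nu_w=D_w^\nu*1.$$
Each family is a basis of $K_*^T(\mathrm{Gr}_G)$. Admissibility means that $\lceil\nu_j\rceil=0$ for $j\ne0$. Since $T_j*1=0$ for these $j$, Lemma 4.1 gives
$$T^\nu_w*1=0\qquad(w\notin W^\circ). \tag{4.3}$$
For $G=GL_n$, we define $g^\nu_\lambda$ as the specialization of $\mathbf g^\nu_{w_\lambda}$.

**Remark 4.2.** Expand $T_{i_l}^{[m_l]}\cdots T_{i_1}^{[m_1]}$ using the second expression for $T_i^{[m]}$. The terms are indexed by subwords, that is, by the $T$-fixed points of the Bott–Samelson variety. The coefficient of a term is the local contribution of $\mathcal O(\sum(m_j-1)\partial_j)$ in the localization formula. Here $\partial_j$ contains the fixed points that omit the $j$th letter. This gives the description of $g_\lambda^\nu$ in Section 1.

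### 4.2. Mixed products

**Proposition 4.3.** *For every slope $\nu$ and all $y,w\in W$,*
$$T_y^{w\nu}D_w^\nu=\sum_{u:\ \psi_w^\nu(u)=y}e^{u\nu-yw\nu}\,T_u^\nu .$$

*Proof.* The case $l(w)=0$ is clear. Let $w=s_i$, so that $D^\nu_{s_i}=T_i^{[m]}$ with $m=\lfloor\nu_i\rfloor+1$.

If $ys_i<y$, then $T_y^{s_i\nu}$ ends with the factor $T_i^{[\lceil-\nu_i\rceil]}=T_i^{[1-m]}$, so the product is zero. If $ys_i>y$ and $\nu_i\notin\mathbb Z$, the product is $T^\nu_{ys_i}$. If $ys_i>y$ and $\nu_i\in\mathbb Z$, then (4.1) shows that it equals
$$T^\nu_{ys_i}+T_y^{s_i\nu}e^{\nu_i\alpha_i}=T^\nu_{ys_i}+e^{y\nu-ys_i\nu}T_y^\nu .$$
In each case this is the stated sum. The general case follows by induction from $D^\nu_w=D^{s_i\nu}_{ws_i}D^\nu_{s_i}$, where $ws_i<w$. ∎

Take $y=e$ and use (3.1) and (4.3). For admissible $\nu$ and $w\in W^\circ$ we obtain
$$\tilde{\mathbf g}^\nu_w=\sum_{u\in W^\circ,\ u\le_\nu w}e^{u\nu-w\nu}\,\mathbf g^\nu_u. \tag{4.4}$$
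In particular, $\tilde{\mathbf g}^\nu_{w_\lambda}$ specializes to the sum $\tilde g^\nu_\lambda$ of Definition 1.1.

## 5. Proof of the Pieri rule for $\tilde g^\nu_\lambda$

### 5.1. Outline

An element $f\in K_*^T(\mathrm{Gr}_G)$ lies in $\mathbb K$. For every slope $\xi$, admissible or not, it therefore has an expansion
$$f=\sum_{y\in W}f_y^\xi\,T_y^\xi,\qquad f^\xi_y\in R(T).$$
Step 1 shows that each coefficient of $f\tilde{\mathbf g}^\nu_w$ is a single one of these coefficients, up to a character. Step 2 computes them for the Pieri classes. Step 3 specializes the result.

### 5.2. Proof of Theorems 1.2 and 1.3

**Step 1.** This step applies to every $G$.

**Theorem 5.1.** *Let $\nu$ be admissible, $w\in W^\circ$ and $f\in K_*^T(\mathrm{Gr}_G)$. Then*
$$f\,\tilde{\mathbf g}^\nu_w=\sum_{u\in W^\circ,\ u\le_\nu u\sqcup w}e^{u\nu-(u\sqcup w)\nu}\,f^{w\nu}_{(u\sqcup w)w^{-1}}\ \mathbf g_u^\nu .$$

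*Proof.* The left side is $(fD_w^\nu)*1=\sum_yf_y^{w\nu}\,(T_y^{w\nu}D_w^\nu)*1$. Apply Proposition 4.3, (4.3) and Lemma 3.3(1). ∎

**Step 2.** From now on in this section, $G=GL_n$.

**Lemma 5.2.** *For every slope $\xi$ and every $j$,*
$$t_{\epsilon_j}=\sum_{A\subsetneq I}\ \prod_{i\in A}(1-q_i/q_j)\prod_{i\notin A}(q_i/q_j)^{m_i(A,\tau\xi)}\ T^\xi_{d_A\tau}.$$

*Proof.* If $s_iy>y$, the definitions give
$$s_iT_y^\xi=e^{\lceil(y\xi)_i\rceil\alpha_i}\,T^\xi_y+(1-e^{\alpha_i})\,T^\xi_{s_iy}.$$
Following (2.1), multiply $\tau=T^\xi_\tau$ on the left by $s_{j+1},\dots,s_{j+k}$ in turn. These letters are distinct, so the displayed rule applies at every step.

Let $A\not\ni j$ be the set of steps at which the second term is chosen. The final element is then $d_A\tau$. At a step $i\notin A$, the number $(y\xi)_i$ is the sum of the piece of $\tau\xi$ ending at $i$. The later reflections turn $e^{\alpha_i}=q_i/q_{i+1}$ into $q_i/q_j$.

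This gives the stated terms with $j\notin A$, since the factor for $i=j$ is $1$. The stated terms with $j\in A$ vanish. ∎

The class of $\mathcal O(p)$ on the Schubert variety $\mathbb P^r\subset\mathbb P^k\subset\mathrm{Gr}_{GL_n}$ is
$$\mathbf h_{r,p}=D_r\cdots D_1*(q_1^pt_{\epsilon_1})=\sum_{j=1}^{r+1}\frac{q_j^p\,t_{\epsilon_j}}{\prod_{1\le i\le r+1,\,i\ne j}(1-q_i/q_j)}.$$
Put
$$C_{r,p}(A,\xi)=\sum_{j=1}^{r+1}\frac{q_j^p\prod_{i\in A}(1-q_i/q_j)\prod_{i\notin A}(q_i/q_j)^{m_i(A,\xi)}}{\prod_{1\le i\le r+1,\,i\ne j}(1-q_i/q_j)}\ \in R(T).$$
Theorem 5.1 and Lemma 5.2 give the equivariant Pieri rule.

**Theorem 5.3.** *For admissible $\nu$ and $w\in W^\circ$,*
$$\mathbf h_{r,p}\,\tilde{\mathbf g}^\nu_w=\sum_ue^{u\nu-d_A\tau w\nu}\,C_{r,p}(A,\tau w\nu)\,\mathbf g^\nu_u,$$
*summed over the $u\in W^\circ$ such that $u\sqcup w=d_A\tau w$ for some $A\subsetneq I$ and $u\le_\nu d_A\tau w$.*

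**Step 3.** We have $1-q_i/q_j=q_i(b_j-b_i)$ and $q_j=(1-b_j)^{-1}$. So for a power series $\phi$, the sum
$$\sum_{j=1}^{r+1}\frac{\phi(b_j)}{\prod_{1\le i\le r+1,\,i\ne j}(1-q_i/q_j)}$$
is $(q_1\cdots q_{r+1})^{-1}$ times the divided difference of $\phi(z)/(1-z)$ at $b_1,\dots,b_{r+1}$. At $b=0$ it becomes $[z^r]\,\phi(z)/(1-z)$.

Hence $\mathbf h_{r,p}$ specializes to $[z^r]\,H(z)(1-z)^{-p-1}=\sigma^p(\tilde h_r)$. Likewise $C_{r,p}(A,\xi)$ specializes to
$$[z^r]\ z^{|A|}(1-z)^{E(A,\xi)-p-1}.$$
This is $0$ if $|A|>r$, and $\binom{p-E(A,\xi)+r-|A|}{r-|A|}$ otherwise.

Take $w=\tau^{-1}w_\lambda$ in Theorem 5.3. By Lemma 3.3, the elements $u$ in the sum are exactly those with $u\le_\nu d_Bw_\lambda$ for some weak strip $d_B\lambda/\lambda$. Moreover, $d_A\lambda/\lambda$ is such a strip, and $d_A\le d_B$, that is, $A\subset B$, for every such $B$. This proves Theorem 1.2.

Now apply Theorem 1.2 at the slopes $\nu^\pm=\nu\pm\varepsilon\Lambda_0$. Choose $\varepsilon$ so that (4.2) holds for all partitions $\kappa$ of size at most $|\lambda|+k$. Then
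$$g^{\nu^+}_\kappa=\tilde g^{\nu^+}_\kappa=\tilde g^\nu_\kappa,\qquad g^{\nu^-}_\kappa=\tilde g^{\nu^-}_\kappa=g^\nu_\kappa .$$
By (4.4) and linear independence, $\mu\le_{\nu^\pm}\kappa$ forces $\mu=\kappa$. Only the weak strips themselves remain in the sum, which proves Theorem 1.3. ∎

## 6. Proof of the $k$-rectangle factorization formula

Let $G$ be arbitrary and let $\gamma\in P^\vee$ be antidominant. Recall that for $w\in W^\circ$ we have $wt_\gamma\in W^\circ$ and $l(wt_\gamma)=l(w)+l(t_\gamma)$.

**Theorem 6.1.** *Let $\nu$ be admissible. Choose $\eta\in P$ with $\eta_j=\lceil(t_\gamma\nu)_j\rceil$ for all $j\ne0$, and put $\nu'=t_\gamma\nu-\eta$. Then $\nu'$ is admissible, and*
$$\tilde{\mathbf g}^\nu_{wt_\gamma}=e^{\eta-w\eta}\ \tilde{\mathbf g}^\nu_{t_\gamma}\ \tilde{\mathbf g}^{\nu'}_w\qquad(w\in W^\circ).$$

*Proof.* The character $\eta$ exists because the derived group is simply connected. The admissibility of $\nu'$ is immediate. We claim that
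$$s_j*\tilde{\mathbf g}^\nu_{t_\gamma}=e^{\eta_j\alpha_j}\,\tilde{\mathbf g}^\nu_{t_\gamma}\qquad(j\ne0).$$

If $\langle\gamma,\alpha_j\rangle<0$, then $s_jt_\gamma<t_\gamma$. So $D^\nu_{t_\gamma}$ begins with $T_j^{[m]}$, where $m=\lfloor-(t_\gamma\nu)_j\rfloor+1=1-\eta_j$. The claim follows from (4.1).

If $\langle\gamma,\alpha_j\rangle=0$, then $s_jt_\gamma=t_\gamma s_j\notin W^\circ$. Also $t_\gamma$ preserves the $j$th coordinate of every slope, so $\eta_j=0$. By (4.2) and (4.3),
$$T_j*\tilde{\mathbf g}^\nu_{t_\gamma}=T^{\nu+\varepsilon\Lambda_0}_{s_jt_\gamma}*1=0.$$
This proves the claim.

It follows that $F=e^\eta\,\tilde{\mathbf g}^\nu_{t_\gamma}$ is $W_{\rm fin}$-invariant. Multiplication by $F$ therefore commutes with the action of $\mathbb F\rtimes W$. Using (4.1), we get
$$\tilde{\mathbf g}^\nu_{wt_\gamma}=D_w^{t_\gamma\nu}*(e^{-\eta}F)=e^{-w\eta}\,D_w^{\nu'}*F=e^{-w\eta}\,F\,\tilde{\mathbf g}^{\nu'}_w.\qquad∎$$

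*Proof of Theorem 1.4.* Take $G=GL_n$ and $\gamma=-\epsilon_1-\dots-\epsilon_t$. Then $w_\lambda t_\gamma=\tau^{-t}w_{R_t\cup\lambda}$; see [Tak, §2.2]. The translation $t_\gamma$ subtracts $c$ from $\nu_t$ and fixes $\nu_j$ for $j\ne0,t$. So we may take $\eta=-p(a_1+\dots+a_t)$,and $\nu'$ is the slope in the statement.

It remains to identify $F$. Let $\hat\sigma$ be the $\mathbb F$-algebra automorphism $t_{\epsilon_j}\mapsto q_jt_{\epsilon_j}$. It commutes with $W_{\rm fin}$. It corresponds to $H(z)\mapsto H(z)/(1-z)$, so it specializes to $\sigma$.

Both $F$ and $\hat\sigma^p(\tilde{\mathbf g}^0_{t_\gamma})$ are $W_{\rm fin}$-invariant. Both are supported on the single orbit $W_{\rm fin}\gamma$, because $\gamma$ is minuscule. The coefficient of $t_\gamma$ in $\tilde{\mathbf g}^\nu_{t_\gamma}$ comes only from the full reduced word, so it does not depend on $\nu$. Since $\hat\sigma^p(t_\gamma)=e^\eta t_\gamma$, the two elements have the same coefficient of $t_\gamma$, and they are therefore equal. Specializing Theorem 6.1 now gives the first assertion.

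If $bc\in\mathbb Z$, then $b$ applications of $\nu\mapsto\nu'$ return to $\nu$. The $b$ factors removed along the way do not depend on $\lambda$. The case $\lambda=\varnothing$ shows that their product is $\tilde g^\nu_{R_t^b}$. ∎

## 7. Proof of the sign rule

In this section $G$ is simple and simply connected. The classes $\mathbf g^\nu_{w_\lambda}$ involve only roots and coroots, so they are given by the same formulas for $SL_n$ and $GL_n$.

**Proposition 7.1.** *Let $\xi$ be a slope of level $c$, let $v\in W^\circ$ and $y\in W$, and put $f=\mathbf g_v^{c\Lambda_0}$. Then $(-1)^{l(v)-l(y)}f^\xi_y$ is nonnegative at the identity of $T$.*

### 7.1. Setting

Let $\mathbf B\subset G[\zeta]$ and $\mathbf B^-\subset G[[\zeta^{-1}]]$ be opposite Iwahori subgroups, and let $\mathbf X=G((\zeta^{-1}))/\mathbf B$ be the thick flag manifold. We use the following standard facts [KS, Ku].

* The orbit $\mathbf B^-x$ has codimension $l(x)$. The union of the orbits with $l(x)\le N$ is open and contains the Schubert varieties of dimension at most $N$. Its quotient by a sufficiently deep congruence subgroup of $\mathbf B^-$ is a smooth variety $U$, on which a finite-dimensional quotient $\Gamma$ of $\mathbf B^-$ acts.
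* Let $\mathcal L_i$ be the line bundle of $\Lambda_i$. On each of the closures of $\mathbf Bx$ and $\mathbf B^-x$, the extremal weight $x\Lambda_i$ gives a semi-invariant section $p_{x,i}$ of $\mathcal L_i$. The product $\prod_ip_{x,i}$ vanishes exactly on the boundary.
* On a Bott–Samelson variety $Y_x$, the divisor $\Delta_x=\sum_i\xi_i\operatorname{div}p_{x,i}$ equals $\sum_jn_j\partial_j$, where $n_j$ is given by (1.2) for the slope $\xi$.

We realize the affine Grassmannian at the point $\zeta=1$, as
$$\iota:\ \mathrm{Gr}_G=\{g\in G[\zeta,(\zeta-1)^{-1}]\mid g(0)\in B\}/\mathbf B\hookrightarrow\mathbf X .$$
This inclusion is $\mathbf B$-equivariant. Since $\zeta-1=(1-\zeta^{-1})\zeta$, it sends each $T$-fixed point into the $T[[\zeta^{-1}]]$-orbit of the corresponding translation. Line bundles of level zero pull back trivially, so $\sum\xi_i\,\iota^*\mathcal L_i\equiv c\,\mathcal O(1)$, where $\equiv$ denotes numerical equivalence.

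Let $Y'_v\to\mathrm{Gr}_G$ be a Bott–Samelson resolution of the Schubert variety of $v$, and let $\Delta'_v$ be its divisor for the slope $c\Lambda_0$. Its image lies in the closure of a $G[[\zeta-1]]$-orbit. That group acts on the closure through a connected algebraic group $H$.

Choose $N\ge l(y)$ so that this closure lies over $U$. Then $f$ is a combination of the $T_x^\xi$ with $l(x)\le N$. Let $\rho:Y^y\to U$ be a $\Gamma$-equivariant log resolution of the closure of the orbit of $y$ and its boundary, chosen to be an isomorphism over the orbit. On $Y^y$ put $\Delta^y=\sum_i\xi_i\operatorname{div}p_{y,i}$.

Decreasing the coordinates of $\xi$ slightly, and $c$ with them, changes neither $f$ nor $f_y^\xi$. We may therefore assume that $\xi$ is rational and satisfies two conditions.

(i) Every boundary component has a non-integral coefficient in $\Delta'_v$, in $\Delta^y$, and in each $\Delta_x$ with $l(x)\le N$.

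(ii) $x\xi-y\xi\notin P$ for all $x\ne y$ with $l(x)\le N$.

Indeed, these conditions ask that finitely many nonzero linear functions of $\xi$ avoid discrete sets. For (ii) we use that $W$ acts faithfully on $\mathbb R^I$.

Put $\mathcal F=R\rho_*\mathcal O(\lfloor-\Delta^y\rfloor)$, and let $\varphi(x)\in R(T)$ be the restriction of its class to the point $x$. Extend $\varphi$ to a left $\mathbb F$-linear functional on the span of the $x$ with $l(x)\le N$.

### 7.2. Proof of Proposition 7.1 and Theorem 1.5

**Step 1: vanishing.** We consider $Z=Y\times_UY^y$ in two cases:

* $Y=Y_x$ and $\Delta=\Delta_x-\Delta^y$;
* $Y=Y'_v$, mapped to $U$ by $\iota\circ h$ for a general $h\in H$, and $\Delta=\Delta'_v-\Delta^y$.

The Lie algebras of $\mathbf B$ and $\mathbf B^-$ span $\mathfrak g((\zeta^{-1}))$. Hence the maps $\Gamma\times Y_x\to U$ and $\Gamma\times H\times Y'_v\to U$ are smooth. They stay smooth when $Y$ is replaced by an intersection of boundary divisors.

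Since $Y^y$ and its boundary strata are $\Gamma$-stable, the fibre product is transversal on all strata. In the second case this uses generic smoothness over $H$. So $Z$ is empty, or it is smooth and projective of dimension $\dim Y-l(y)$. The two boundaries pull back to a simple normal crossings divisor on $Z$ and have no common component. In particular, $\mathcal M=\mathcal O_Z(\lfloor\Delta\rfloor)$ is the tensor product of the rounded line bundles from the two factors.

In both cases $\Delta\equiv0$, so $\mathcal M^{-1}\equiv\Delta-\lfloor\Delta\rfloor$. By (i), this divisor has a coefficient in $(0,1)$ on every boundary component.

The boundary also supports the pullback $L$ of an ample divisor on the Schubert variety resolved by $Y$. The divisor $L$ is nef and big, because $Z$ maps to that Schubert variety injectively away from the boundary. For small rational $\varepsilon>0$, the bundle $\mathcal M^{-1}$ is thus numerically $\varepsilon L$ plus a simple normal crossings divisor with coefficients in $(0,1)$. The Kawamata–Viehweg theorem [La, §9.1.C] and Serre duality give
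$$H^j(Z,\mathcal M)=0\qquad(j<\dim Z). \tag{7.1}$$

**Step 2: $\varphi(T_x^\xi)=\delta_{xy}$.** Consider the first case. Remark 4.2, localization on $Y_x$ and base change give $\varphi(T_x^\xi)=\chi_T(Z,\mathcal M)$. If $x=y$, then $Z$ is one point outside the boundary, and this value is $1$.

Let $x\ne y$. By (7.1), it suffices to show that $H^0(Z,K_Z\otimes\mathcal M^{-1})=0$. Otherwise there is a nonzero rational top form $\omega$ that is a $T$-eigenvector and has $\operatorname{div}\omega\ge\lfloor\Delta\rfloor$. The integral
$$\int_Z|\omega|^2\prod_i|p_{x,i}/p_{y,i}|^{-2\xi_i}$$
is positive. It is finite because all coefficients of $\lfloor\Delta\rfloor-\Delta$ exceed $-1$.

The integral is unchanged under the change of variables given by an element of $T$. The integrand, however, is multiplied by the squared absolute value of a rational character, namely the weight of $\omega$ shifted by $\pm(x\xi-y\xi)$. This character must be trivial, which contradicts (ii).

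**Step 3: conclusion.** Step 2 gives $f_y^\xi=\varphi(f)$. The class $\mathcal F$ is $\Gamma$-equivariant. So the restriction of $\iota^*\mathcal F$ to the fixed point $\gamma$ of $\mathrm{Gr}_G$ is $\varphi(t_\gamma)$. Localization on $Y'_v$ now yields
$$f^\xi_y=\chi_T\big(Y'_v,\ \mathcal O(\lfloor\Delta'_v\rfloor)\otimes\iota^*\mathcal F\big).$$
Because $H$ is connected, replacing $\iota$ by $\iota\circ h$ does not change the non-equivariant Euler characteristic. That number is therefore $\chi(Z,\mathcal M)$ for the second case of Step 1. By (7.1), it is zero or has sign $(-1)^{l(v)-l(y)}$. This proves Proposition 7.1.

The first assertion of Theorem 1.5 follows from Theorem 5.1, with $\xi=w\nu$ and $l(y)=l(u\sqcup w)-l(w)$. For the second assertion, apply the first at the slopes $(c\pm\varepsilon)\Lambda_0$. As in the proof of Theorem 1.3, only terms with $u=u\sqcup w$ occur there. Both deductions are valid for every simple simply connected $G$. ∎
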